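\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\est}{\widehat\tau}
\newcommand{\gb}{\bar\gamma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\title{\Large On the Price of Transparency in Personalized Evidence Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evidence synthesis is increasingly asked to be both personalized and transparent. A basic form of transparency is the absence of sign reversal: a better outcome under a treatment should never make that treatment look worse. Non-negative weighting provides this guarantee. We determine what the guarantee costs among all estimators, linear or not, when outcomes are Gaussian. Suppose that the outcome is linear in $d$ standard normal covariates, that $d$ and $n/d$ are large, and that the total negative influence of the $n$ outcomes may not exceed $\gamma$. We show that the minimax risk for a new patient, relative to ignoring the covariates, is
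\[
\Big\{1-(1+2\gamma)\sqrt{2\log(n/d)/d}\Big\}_+^2+o(1).
\]
Personalization without sign reversal therefore takes about $e^{d/2}$ observations, whatever the method. We prove this law for a broad class of covariate and target distributions. We also find the minimax rate at every $\gamma$ for smooth outcome models, and show that selecting effect modifiers doubles their effective number exactly when $\gamma<1$. In contrast, for target populations that overlap with the studies, we construct a doubly robust and efficient estimator without sign reversal for general outcome models.
\end{abstract}

\section{Introduction}

Meta-analysis is moving from pooled averages toward causal effects for specified populations (Dahabreh et al.\ 2023), and ultimately for specified patients. Shi and Zubizarreta (2025) proposed a weighting framework for this purpose that covers individual-level data (ID) and aggregate-level data (AD). Their estimator balances covariates toward a target profile with non-negative weights. A main reason for this constraint is to exclude sign reversal, in which a higher outcome under a treatment lowers the estimated mean outcome under that treatment. Least squares and the usual augmented estimators offer no such protection (Chattopadhyay and Zubizarreta 2023; Bruns-Smith et al.\ 2025). To our knowledge, three basic questions about this protection have been open.

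First, is weighting the right way to obtain it? The absence of sign reversal is a monotonicity property, and many nonlinear estimators have it. The classical limitation of non-negative weights, that they cannot exploit more than two derivatives, concerns linear smoothers (Korovkin 1960), and nonlinear order-preserving methods have been proposed to reduce the bias of such smoothers (Hall and M\"uller 2003). The optimality theory for linear estimators does not constrain signs (Donoho 1994; Low 1995; Armstrong and Koles\'ar 2021).

Second, what does the protection cost, and how much is recovered by relaxing it? Arbour et al.\ (2026) replace the non-negativity constraint with a penalty and bound the error of the resulting weights from above. Yang et al.\ (2026) compute the risk of ridge-augmented weights in high dimensions. These results concern particular linear estimators. They do not say how much negative weight is necessary for a given accuracy.

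Third, is the protection compatible with flexible outcome modeling? Doubly robust estimators can be made sample bounded (Robins et al.\ 2007; Tan 2010). However, an estimate can stay within the range of the outcomes and still move in the wrong direction when one of them changes.

We answer these questions through an index $\Gamma$, the total negative influence of the outcomes on an arbitrary estimator. Over any convex outcome model, no estimator with $\Gamma\le\gamma$ has a better worst-case bias and variance than weighting with total negative weight at most $\gamma$ (Theorem~\ref{thm:reduction}). In particular, the exactly balancing estimator of Shi and Zubizarreta is minimax among all estimators without sign reversal. Our main result gives the best attainable risk in linear models as an explicit function of $\gamma$, the sample size and the covariate distribution (Theorem~\ref{thm:dimension}). It shows that personalization with bounded $\Gamma$ requires exponentially many observations. We then obtain matching upper and lower rates for smooth models (Theorem~\ref{thm:smooth}) and for models with unknown effect modifiers (Theorem~\ref{thm:selection}). Finally, we show that overlapping target populations can be served efficiently with $\Gamma=0$, under the usual rate conditions of debiased machine learning (Theorem~\ref{thm:overlap}).

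Section 2 defines the estimand and the index. Section 3 describes the estimators, and Section 4 states the main results. Section 5 turns the results into design-stage diagnostics, and Section 6 concludes. All proofs are in the Supplementary Materials.

\section{Target estimand and sign reversal}

\subsection{A common model for ID and AD}

Index the pieces of evidence by $i=1,\ldots,n$. The \emph{design} consists of everything observed except the outcomes, including the information about the target. Given the design,
\begin{equation}\label{eq:model}
Y_i=\mu_i+\sigma_i\epsilon_i,\qquad \epsilon_1,\ldots,\epsilon_n\ \text{independent }\mathcal N(0,1),\qquad \sigma_i>0 .
\end{equation}
An outcome model is a set $\F$ of functions. The mean vector $\mu=\mu(f)$ and the estimand $\tau=\tau(f)$ are linear in $f$. Typically $\tau(f)=\E_{\mathbb T}f(X)$ for a target covariate distribution $\mathbb T$. The estimand is \emph{personalized} when $\tau(f)=f(X^*)$ for a patient profile $X^*$.

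With ID, $i$ runs over the individuals in one treatment arm, $f$ is their outcome regression, and $\mu_i=f(X_i)$. With AD, $i$ runs over studies, $Y_i$ is a reported effect with standard error $\sigma_i$, and $\mu_i$ is the average of the conditional effect $f$ in study $i$. If $f$ is linear, then again $\mu_i=f(X_i)$, where $X_i$ is the reported covariate mean. In both cases $\tau$ is causal under the exchangeability conditions of Shi and Zubizarreta (2025).

A treatment effect with ID is a difference of two such problems. Our upper bounds apply arm by arm. Our lower bounds carry over by fixing the control regression at zero and averaging the estimator over the control outcomes.

We write $|\cdot|$ for the Euclidean norm, $\|w\|_\sigma^2=\sum_i\sigma_i^2w_i^2$, and $\nu(w)=\sum_i\max(-w_i,0)$ for the total negative weight of $w\in\R^n$.

\subsection{Implied weights of a general estimator}

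An estimator $\est$ is any measurable function of the design and $Y$ with $\E_\mu\est^2<\infty$ for all $\mu\in\R^n$, where $\E_\mu$ is conditional on the design. Its \emph{implied weights} and its \emph{reversal index} are
\[
w_{\est}(\mu)=\nabla_\mu\E_\mu\est,\qquad \Gamma(\est)=\sup_{\mu\in\R^n}\nu\{w_{\est}(\mu)\}.
\]
When the design is random, $\Gamma(\est)\le\gamma$ means that the bound holds for every design. For $\est=w^\top Y$ the implied weights are $w$, as in Chattopadhyay and Zubizarreta (2023). Giordano et al.\ (2026) use derivatives with respect to the outcomes as weights for a nonlinear estimator. We differentiate the expectation, so that discontinuous methods such as trees are covered.

\begin{proposition}\label{prop:basic}
For every estimator, the following hold.
\begin{itemize}
\item[(a)] The map $\mu\mapsto\E_\mu\est$ is smooth, $\E_\mu(\est\epsilon_i)=\sigma_iw_{\est,i}(\mu)$, and $\|w_{\est}(\mu)\|_\sigma^2\le\Var_\mu\est$.
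\item[(b)] $\Gamma(\est)\le\gamma$ if and only if $\E_{\mu+u}\est\ge\E_\mu\est-\gamma\max_iu_i$ for all $\mu\in\R^n$ and $u\in[0,\infty)^n$.
\end{itemize}
\end{proposition}

Thus, improving each outcome by at most one unit can lower the expected estimate by at most $\Gamma$ units. Every estimator that is non-decreasing in each outcome has $\Gamma=0$.

The index also measures sensitivity to hidden bias. If $\est$ shifts by $c$ when all outcomes do, then its implied weights sum to one, and their largest $\ell_1$ norm is $1+2\Gamma$. This is the worst-case factor by which $\est$ amplifies uniformly bounded biases in its inputs.

\section{Methods}

\subsection{Weighting with a reversal budget}

Let $b_i\in\R^K$ be the vector of basis functions for unit $i$, or its study mean with AD. Let $B^*$ be the target profile and $\delta$ a vector of tolerances, with $b_{i1}=B_1^*=1$ and $\delta_1=0$. With variance as the dispersion measure, the sample-bounded weights of Shi and Zubizarreta (2025), which build on Zubizarreta (2015), solve
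\begin{equation}\label{eq:sz}
\min_w\Big\{\|w\|_\sigma^2:\ \Big|\sum_iw_ib_{ik}-B_k^*\Big|\le\delta_k\ \text{for all }k,\ \ w\ge0\Big\}.
\end{equation}
For $d$ covariates and a budget $\gamma\ge0$, we also use
\begin{equation}\label{eq:budget}
Q(\gamma)=\min_w\Big\{\frac1d\Big|\sum_iw_iX_i-X^*\Big|^2+\|w\|_\sigma^2:\ \sum_iw_i=1,\ \ \nu(w)\le\gamma\Big\}.
\end{equation}
This convex program is a constrained variant of the proposal of Arbour et al.\ (2026).

\subsection{Max--min weighting}

When there are several candidate outcome models, choosing one from the data and then weighting can create sign reversal through the choice. We instead compute outcome-free weights $w^{jk}=w^{kj}$ for each \emph{pair} of candidates and set
\begin{equation}\label{eq:maxmin}
\est^{\rm mm}=\max_j\min_k\,(w^{jk})^\top Y .
\end{equation}
Combining pairwise affine estimators in this way is an idea of Juditsky and Nemirovski (2020). It has two properties that we need:
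\begin{equation}\label{eq:sandwich}
\Gamma(\est^{\rm mm})\le\max_{j,k}\nu(w^{jk}),\qquad
|\est^{\rm mm}-t|\le\max_k|(w^{jk})^\top Y-t|\quad\text{for all }j\text{ and }t .
\end{equation}
The first holds by Proposition~\ref{prop:basic}(b), because maxima and minima preserve the inequality $\est(y+u)\ge\est(y)-\gamma\max_iu_i$ for $u\ge0$. The second holds because $\min_k(w^{jk})^\top Y\le\est^{\rm mm}\le\max_k(w^{kj})^\top Y$.

\section{Theoretical results}

\subsection{Reduction of general estimators to weighting}

\begin{theorem}\label{thm:reduction}
Fix the design and let $\F$ be convex. Suppose that $\est$ has absolute bias at most $B$ and variance at most $V$ at every $f\in\F$. Then there are $a\in\R$ and $w$ in the closed convex hull of $\{w_{\est}(\mu(f)):f\in\F\}$ such that $a+w^\top Y$ satisfies the same two bounds. In particular, $\nu(w)\le\Gamma(\est)$.
\end{theorem}

Low (1995) showed that affine estimators attain the unconstrained bias--variance frontier. Theorem~\ref{thm:reduction} adds that their weights inherit every closed convex restriction satisfied by the original estimator.

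\begin{corollary}\label{cor:sz}
Let $\mu_i=b_i^\top\lambda$ and $\tau=(B^*)^\top\lambda$, where $\sum_k\delta_k|\lambda_k|\le1$.
\begin{itemize}
\item[(a)] If \eqref{eq:sz} is feasible, its estimator has the smallest worst-case variance among all estimators with $\Gamma=0$ and worst-case absolute bias at most one.
\item[(b)] Let $\delta=0$. If \eqref{eq:sz} is feasible, its estimator is minimax for squared error among all estimators with $\Gamma=0$. If it is infeasible, every such estimator has infinite worst-case risk.
\end{itemize}
\end{corollary}

This gives a finite-sample justification for the donor selection performed by \eqref{eq:sz}. The units that receive zero weight cannot improve the worst-case performance of any method without sign reversal beyond that of \eqref{eq:sz}.

\subsection{Personalization with many covariates}

In the rest of this section $\sigma_i=\sigma$ is fixed, the design is random, and risks are averaged over the design.

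\begin{assumption}\label{as:linear}
The following hold for a constant $\kappa>0$.
\begin{itemize}
\item[(a)] Study covariates: $X_1,\ldots,X_n\in\R^d$ are i.i.d.\ with mean zero, and $\Lambda(\theta)=\log\E e^{\theta^\top X_1}$ is finite with $\nabla^2\Lambda(\theta)\preceq\kappa^2I$ for all $\theta$.
\item[(b)] Target profile: $X^*$ is independent of $X_1,\ldots,X_n$, and $\E|X^*|^2\le\kappa^2d$.
\item[(c)] Outcome model: $\mu_i=a+\beta^\top X_i$ and $\tau=a+\beta^\top X^*$.
\end{itemize}
\end{assumption}

Part (a) covers independent uniformly bounded covariates, correlated normal covariates with bounded covariance, and strongly log-concave distributions. Part (b) allows a fixed profile, or patients drawn from a different population.

Let $\beta\sim\mathcal N(0,I/d)$ independently of the design, and define
\[
R(\gamma)=\inf_{\Gamma(\est)\le\gamma}\ \sup_{a\in\R}\ \E(\est-\tau)^2 .
\]
This risk is governed by a level set of the Cram\'er transform of the covariates,
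\[
\C=\{x:\theta^\top x-\Lambda(\theta)\le r\ \text{for all }\theta\},\qquad r=\log(n/d).
\]

\begin{theorem}\label{thm:dimension}
Suppose that Assumption~\ref{as:linear} holds, $d<n\le e^{Ad}$, and $\eta=(1+2\gamma)/\sqrt d\le1$. Let
\[
D(\gamma)^2=\frac1d\,\E\dist^2\{X^*,\ (1+\gamma)\C-\gamma\C\}.
\]
Then, for a constant $C$ depending only on $\kappa$, $\sigma$ and $A$,
\[
\big|\sqrt{R(\gamma)}-D(\gamma)\big|\le C\eta\sqrt{\log(e/\eta)} .
\]
The weights in \eqref{eq:budget} attain the upper bound.
\end{theorem}

Here $(1+\gamma)\C-\gamma\C=\{(1+\gamma)x-\gamma x':x,x'\in\C\}$. Theorem~\ref{thm:dimension} says that this is, to first order, the set of profiles that any method can reach with budget $\gamma$. In symmetric cases the formula is explicit and also gives the minimax risk.

\begin{corollary}\label{cor:explicit}
Suppose that Assumption~\ref{as:linear}(c) holds and that $X^*,X_1,\ldots,X_n$ are i.i.d.\ from one of the following distributions:
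\begin{itemize}
\item[(a)] $\mathcal N(0,I_d)$, in which case let $q=\sqrt{2r/d}$;
\item[(b)] uniform on $\{-1,1\}^d$, in which case let $q\in[0,1]$ solve $\phi(q)=\min(r/d,\log2)$, where $\phi(q)=\{(1+q)\log(1+q)+(1-q)\log(1-q)\}/2$.
\end{itemize}
If $d\to\infty$ and $n/d\to\infty$, then uniformly in $\gamma\ge0$,
\[
\inf_{\Gamma(\est)\le\gamma}\ \sup_{a\in\R,\,|\beta|\le1}\E(\est-\tau)^2=\{1-(1+2\gamma)q\}_+^2+o(1).
\]
\end{corollary}

The unadjusted mean has limiting risk one. Hence, when $\log n=o(d)$, no estimator with bounded $\Gamma$ improves on it in the limit, although the risk tends to zero without the constraint. Consistency with $\Gamma=0$ begins at $n=e^{d/2+o(d)}$ for normal covariates. For binary covariates it begins at $n=2^{d+o(d)}$, the same exponent as for exact matching. With $n=d^c$ and $c>1$, consistency requires $1+2\Gamma\ge\{1-o(1)\}[d/\{2(c-1)\log d\}]^{1/2}$, and this much suffices.

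These conclusions apply to forests, matching on a fitted prognostic score, and other methods that display non-negative weights computed from the outcomes. If such a method personalizes well at these sample sizes, then it has large sign reversal through the dependence of its weights on the outcomes.

Level sets of the Cram\'er transform are known to describe random convex hulls (Dyer et al.\ 1992; Brazitikos et al.\ 2022; Pafis 2026). The order $\{d/\log(n/d)\}^{1/2}$ is familiar from $\ell_1$ representations with normal matrices (Wojtaszczyk 2010). Tan et al.\ (2022) prove a related curse of dimensionality for honest averaging trees. Theorem~\ref{thm:dimension} gives the whole risk curve, and gives it over all estimators.

\subsection{Personalization with smooth outcome models}

Let $\mathcal H^s_d$ be the class of functions on $[-1,1]^d$ whose derivatives up to order $\ell=\lceil s\rceil-1$ are bounded by one and whose derivatives of order $\ell$ are $(s-\ell)$-H\"older with constant one. Let $\mu_i=f(X_i)$, and write
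\[
R(\gamma;\F)=\inf_{\Gamma(\est)\le\gamma}\ \sup_{f\in\F}\ \E\{\est-f(X^*)\}^2 .
\]

\begin{theorem}\label{thm:smooth}
Fix $d$ and $s>2$. Let the $X_i$ be i.i.d.\ with a density on $[-1,1]^d$ between two positive constants. Let $X^*$ be independent of them, with any distribution on $[-1/2,1/2]^d$. Then, for large $n$ and uniformly in $\gamma\in[0,\infty]$,
\[
R(\gamma;\mathcal H_d^s)\asymp n^{-\frac{2s}{2s+d}}\ \gb^{-\frac{d(s-2)}{2s+d}},\qquad
\gb=\min\big\{1,\ \max(\gamma,\ n^{-2/(4+d)})\big\}.
\]
At $\gamma=0$ the rate is $n^{-4/(4+d)}$. The same rate holds if $\mathcal H_d^s$ is restricted to its quadratic polynomials.
\end{theorem}

Theorem~\ref{thm:smooth} shows that nonlinearity does not remove the two-derivative barrier. Without sign reversal, even a correctly specified quadratic model is learned only at a nonparametric rate. A budget starts to help at $\gamma\asymp n^{-2/(4+d)}$, and every fixed positive budget restores the classical rate of Stone (1980).

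\subsection{Personalization with unknown effect modifiers}

The preceding models are convex. Now suppose that $f$ depends on an unknown set of $k$ covariates, and let $\mathcal S=\{x\mapsto g(x_S):|S|=k,\ g\in\mathcal H_k^s\}$. We take $s\le1$, so that a simple local average would be rate optimal if $S$ were known.

\begin{theorem}\label{thm:selection}
Fix $k\ge1$, $s\in(0,1]$ and $\gamma\in[0,\infty]$. Let the $X_i$ be i.i.d.\ uniform on $[-1,1]^d$, where $2k\le d\le\exp(n^{1/5})$, and let $X^*=0$. Then, for large $n$,
\[
R(\gamma;\mathcal S)\asymp
\begin{cases}
\{(\log d)/n\}^{2s/(2s+2k)}, & \gamma<1,\\[2pt]
\{(\log d)/n\}^{2s/(2s+k)}, & \gamma\ge1 .
\end{cases}
\]
Both rates are attained by estimators of the form \eqref{eq:maxmin}.
\end{theorem}

The second rate is the usual unconstrained one. Any budget below one doubles the effective number of covariates, from $k$ to $2k$. The reason is that the estimator must be accurate under two competing sets of effect modifiers at once, and with $\gamma<1$ it effectively has to match on their union.

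\subsection{Efficiency for overlapping target populations}

We now replace the single profile by a population that overlaps with the studies.

\begin{assumption}\label{as:overlap}
The $X_i$ are i.i.d.\ from $\mathbb P$, and $\mu_i=f_0(X_i)$ with $|f_0|\le1$. The density ratio $\tilde w=d\mathbb T/d\mathbb P$ exists and is at most $C_0$. An independent sample of $n^*\ge n/C_0$ covariate vectors is drawn from $\mathbb T$.
\end{assumption}

Write $\bar h^*$ for the mean of a function $h$ in the target sample, and $I_w(h)=\sum_iw_ih(X_i)-\bar h^*$ for its imbalance. Let $f_1,\ldots,f_J$ be nonrandom candidate outcome functions bounded by one, and put $\zeta=\{\log(nJ)/n\}^{1/2}$. Let $v\in\R^n$ be any initial weights computed from the design. We use \eqref{eq:maxmin} with
\begin{equation}\label{eq:pair}
w^{jk}\in\arg\min_w\Big\{\max\big(|I_w(f_j)|,|I_w(f_k)|\big)+\sqrt n\,\zeta\,|w-v|:\ \sum_iw_i=1,\ w\ge0\Big\}.
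\end{equation}
The benchmark is the augmented estimator that knows both nuisance functions,
\[
\est^{\rm or}=\bar f_0^*+\sum_iu_i\{Y_i-f_0(X_i)\},\qquad u_i=\tilde w(X_i)\Big/\sum_l\tilde w(X_l).
\]
It has the efficient influence function for $\E_{\mathbb T}f_0(X)$ (see Dahabreh et al.\ 2023).

\begin{theorem}\label{thm:overlap}
The estimator given by \eqref{eq:maxmin} and \eqref{eq:pair} is sample bounded and non-decreasing in every outcome. Suppose that Assumption~\ref{as:overlap} holds and $\zeta\to0$. Let $e_w=\sqrt n\,|v-u|$ and $e_f=\min_{1\le j\le J}\|f_j-f_0\|_{L^2(\mathbb P)}$. Then
\[
\est^{\rm mm}-\est^{\rm or}=O_P\{(e_w+\zeta)(e_f+\zeta)\}.
\]
\end{theorem}

The estimator is consistent if one of $e_w$ and $e_f$ tends to zero and the other stays bounded. It is efficient if the product is $o_P(n^{-1/2})$, for example when all three quantities are $o_P(n^{-1/4})$, as is customary in debiased machine learning (Chernozhukov et al.\ 2018). The candidates can be a net of any bounded outcome model, convex or not. If the model has an $\varepsilon$-net with $\log(nJ)\le n\varepsilon^2$, then $e_f+\zeta\le2\varepsilon$. This covers sparse regressions and neural networks at their entropy rates.

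\section{Diagnostics for attainable personalization}

The trade-off can be computed exactly for the studies at hand, before any outcome is examined.

\begin{proposition}\label{prop:exact}
Fix any $X_1,\ldots,X_n,X^*$ and $\sigma_1,\ldots,\sigma_n$. Under Assumption~\ref{as:linear}(c) with $\beta\sim\mathcal N(0,I/d)$,
\[
\inf_{\Gamma(\est)\le\gamma}\ \sup_{a\in\R}\ \E(\est-\tau)^2=Q(\gamma).
\]
\end{proposition}

A plot of $Q(\gamma)$ against $\gamma$ therefore shows what every possible method can achieve for a given patient under this model. If $Q(0)$ is too large, the analyst must accept some sign reversal, broaden the target, strengthen the model, or collect more data.

Corollary~\ref{cor:sz} gives a simpler check. Non-negative weights can exactly balance a binary covariate at a patient's value only by using individuals who share that value. Suppose that $n_0$ individuals in an arm agree with the patient on every binary covariate. Then, in the unrestricted linear model, every estimator with $\Gamma=0$ has worst-case risk at least $\sigma^2/n_0$. For the hypothetical HALT-C patients of Shi and Zubizarreta (2025), this is a count of exact matches on ten covariates.

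\section{Concluding remarks}

The cost of excluding sign reversal depends on the target. For an overlapping population, there is no first-order cost under standard rate conditions. For an individual patient, the cost can be an exponentially larger sample, the loss of all smoothness beyond two derivatives, or a doubling of the number of effect modifiers. These costs belong to the requirement itself and cannot be avoided by leaving the class of weighting estimators.

Some questions remain. Our lower bounds hold in any error model that contains the normal one, but do not cover models restricted to binary outcomes. Theorem~\ref{thm:selection} concerns a fixed profile, and the risk averaged over patients may be smaller. Finally, the estimator in Theorem~\ref{thm:overlap} solves about $J^2$ convex programs, so a computationally efficient version for large models would be valuable.

\section*{References}
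{\small
Arbour, D., Parikh, H., Niknam, B., Stuart, E., Rudolph, K., and Feller, A. (2026), ``Regularizing extrapolation in causal inference,'' \emph{AISTATS}; arXiv:2509.17180.

Armstrong, T. B. and Koles\'ar, M. (2021), ``Finite-sample optimal estimation and inference on average treatment effects under unconfoundedness,'' \emph{Econometrica}, 89, 1141--1177.

Brazitikos, S., Giannopoulos, A., and Pafis, M. (2022), ``Threshold for the expected measure of random polytopes,'' arXiv:2208.04177.

Bruns-Smith, D., Dukes, O., Feller, A., and Ogburn, E. L. (2025), ``Augmented balancing weights as linear regression,'' \emph{Journal of the Royal Statistical Society Series B}, qkaf019.

Chattopadhyay, A. and Zubizarreta, J. R. (2023), ``On the implied weights of linear regression for causal inference,'' \emph{Biometrika}, 110, 615--629.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W., and Robins, J. (2018), ``Double/debiased machine learning for treatment and structural parameters,'' \emph{The Econometrics Journal}, 21, C1--C68.

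Dahabreh, I. J., Robertson, S. E., Petito, L. C., Hern\'an, M. A., and Steingrimsson, J. A. (2023), ``Efficient and robust methods for causally interpretable meta-analysis,'' \emph{Biometrics}, 79, 1057--1072.

Donoho, D. L. (1994), ``Statistical estimation and optimal recovery,'' \emph{Annals of Statistics}, 22, 238--270.

Dyer, M. E., F\"uredi, Z., and McDiarmid, C. (1992), ``Volumes spanned by random points in the hypercube,'' \emph{Random Structures and Algorithms}, 3, 91--106.

Gill, R. D. and Levit, B. Y. (1995), ``Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound,'' \emph{Bernoulli}, 1, 59--79.

Giordano, R., Cima, A., Murray, J., Hartman, E., and Feller, A. (2026), ``Locally equivalent weights for multilevel regression and poststratification,'' arXiv:2606.04250.

Hall, P. and M\"uller, H.-G. (2003), ``Order-preserving nonparametric regression, with applications to conditional distribution and quantile function estimation,'' \emph{Journal of the American Statistical Association}, 98, 598--608.

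Juditsky, A. and Nemirovski, A. (2020), ``Near-optimal recovery of linear and $N$-convex functions on unions of convex sets,'' \emph{Information and Inference}, 9; arXiv:1804.00355.

Korovkin, P. P. (1960), \emph{Linear Operators and Approximation Theory}, Hindustan Publishing.

Koshevoy, G. and Mosler, K. (1997), ``Zonoid trimming for multivariate distributions,'' \emph{Annals of Statistics}, 25, 1998--2017.

Low, M. G. (1995), ``Bias-variance tradeoffs in functional estimation problems,'' \emph{Annals of Statistics}, 23, 824--835.

Pafis, M. (2026), ``Cram\'er transform, half-space depth and threshold phenomena for convex bodies,'' arXiv:2608.29972.

Robins, J., Sued, M., Lei-Gomez, Q., and Rotnitzky, A. (2007), ``Comment: Performance of double-robust estimators when `inverse probability' weights are highly variable,'' \emph{Statistical Science}, 22, 544--559.

Shi, W. and Zubizarreta, J. R. (2025), ``On the use of weighting for personalized and transparent evidence synthesis,'' arXiv:2509.00228.

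Stone, C. J. (1980), ``Optimal rates of convergence for nonparametric estimators,'' \emph{Annals of Statistics}, 8, 1348--1360.

Tan, Y. S., Agarwal, A., and Yu, B. (2022), ``A cautionary tale on fitting decision trees to data from additive models: generalization lower bounds,'' \emph{AISTATS}.

Tan, Z. (2010), ``Bounded, efficient and doubly robust estimation with inverse weighting,'' \emph{Biometrika}, 97, 661--682.

Wojtaszczyk, P. (2010), ``Stability and instance optimality for Gaussian measurements in compressed sensing,'' \emph{Foundations of Computational Mathematics}, 10, 1--13.

Yang, F., Lei, H., Chen, Y., and Du, J.-H. (2026), ``Risk-calibrated balancing for high-dimensional causal extrapolation,'' arXiv:2609.34482.

Zubizarreta, J. R. (2015), ``Stable weights that balance covariates for estimation with incomplete outcome data,'' \emph{Journal of the American Statistical Association}, 110, 910--922.
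\par}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}
\section{Supplementary Materials}

Throughout, $c$ and $C$ are positive constants that depend only on the fixed parameters of the result being proved. Constants without subscripts may change from line to line.

\subsection{Proof of Proposition~\ref{prop:basic}}

Smoothness and the identity in (a) follow by differentiating under the integral in the normal location family. The $\epsilon_i$ are centered and orthonormal, so Bessel's inequality gives the variance bound.

For (b), note that $\nu(w)=\max\{-w^\top u:u\in[0,1]^n\}$. If $\Gamma(\est)\le\gamma$, integrate $u^\top w_{\est}(\mu+tu)\ge-\gamma\max_iu_i$ over $t\in[0,1]$. For the converse, apply the stated inequality to $tu$, divide by $t$, and let $t\downarrow0$. \qed

\subsection{Proofs of Theorem~\ref{thm:reduction} and Corollary~\ref{cor:sz}}

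Let $W$ be the closed convex hull in the theorem. By Proposition~\ref{prop:basic}(a), $W\subseteq\{w:\|w\|_\sigma^2\le V\}$, so $W$ is compact. Let $b(f)$ be the bias of $\est$. For $f,g\in\F$, the vector $\bar w=\int_0^1w_{\est}(\mu(g+t(f-g)))\,dt$ belongs to $W$, and
\[
\bar w^\top\mu(f-g)-\tau(f-g)=b(f)-b(g)\le2B .
\]
The set $\{(\mu(h),\tau(h)):h\in\F-\F\}\subseteq\R^{n+1}$ is convex. The minimax theorem therefore gives a single $w\in W$ with $w^\top\mu(h)-\tau(h)\le2B$ for all $h\in\F-\F$. Hence $f\mapsto w^\top\mu(f)-\tau(f)$ maps $\F$ into an interval of length $2B$. Take $-a$ to be its midpoint. This proves the theorem.

For the corollary, put $\Delta=\sum_iw_ib_i-B^*$. The worst-case absolute bias of $a+w^\top Y$ is $|a|+\max_k|\Delta_k|/\delta_k$, where $0/0=0$ and $x/0=\infty$ for $x>0$. Thus feasible weights have bias at most one. Conversely, Theorem~\ref{thm:reduction} turns any competitor in (a) with finite worst-case variance into feasible weights with no larger variance. If $\delta=0$, it does so for any competitor with finite worst-case risk, and feasible weights are unbiased. This proves (b). \qed

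\subsection{An information inequality and proof of Proposition~\ref{prop:exact}}

The next lemma adds a sign constraint to the integration by parts behind the van Trees inequality (Gill and Levit 1995). A perturbation that only lowers the outcomes is charged through $\gamma$, however easy it is to detect.

\begin{lemma}\label{lem:info}
Fix the design, let $\sigma_i=\sigma$, and let $f_\theta$ be linear in a finite-dimensional parameter $\theta$. Let $\pi$ be a continuously differentiable density with finite Fisher information matrix $\mathcal I$. Suppose that $\Gamma(\est)\le\gamma$ and that $\rho^2=\int\E_{\mu(f_\theta)}\{\est-\tau(f_\theta)\}^2\pi(\theta)\,d\theta$ is finite. If a direction $v$ satisfies $\mu(f_v)=e-z$ with $z\in[0,M]^n$, then
\[
\tau(f_v)-\gamma M\le\rho\big\{(v^\top\mathcal Iv)^{1/2}+|e|/\sigma\big\}.
\]
When $M=0$, this holds with the term $\gamma M$ omitted and no condition on $\Gamma$.
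\end{lemma}

\begin{proof}
Let $\bar w=\int w_{\est}(\mu(f_\theta))\pi(\theta)\,d\theta$. By Proposition~\ref{prop:basic}(a) and convexity, $\sigma|\bar w|\le\rho$ and $\nu(\bar w)\le\gamma$. The bias $b(\theta)$ and its gradient are in $L^2(\pi)$. Hence $b\pi$ and its gradient are integrable, and $\int\partial_v(b\pi)=0$. This gives
\begin{equation}\label{eq:parts}
\tau(f_v)-\bar w^\top\mu(f_v)=-\int(\partial_vb)\,\pi=\int b\,\partial_v\pi .
\end{equation}
By the Cauchy--Schwarz inequality, the right side is at most $\rho(v^\top\mathcal Iv)^{1/2}$. Finally, $\bar w^\top\mu(f_v)\le|\bar w||e|+\nu(\bar w)M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
The estimator from \eqref{eq:budget} has risk $Q(\gamma)$. Let $\est$ have $\Gamma\le\gamma$ and worst-case risk $\rho^2<\infty$. Give $a$ an independent $\mathcal N(0,\omega^2)$ prior, and define $\bar w$ as above. Identity \eqref{eq:parts} does not use equal variances. Together with Proposition~\ref{prop:basic}(a), it gives the inner products of $\est-\tau$ with the orthonormal variables $a/\omega$, $\sqrt d\beta_j$ and $\epsilon_i$. Bessel's inequality then yields
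\[
\rho^2\ge\omega^2\Big(\sum_i\bar w_i-1\Big)^2+\frac1d\Big|\sum_i\bar w_iX_i-X^*\Big|^2+\|\bar w\|_\sigma^2 .
\]
As $\omega\to\infty$, the vectors $\bar w$ stay bounded. Any limit point is feasible for \eqref{eq:budget} and has objective at most $\rho^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dimension}}

Write $X=X_1$. By Assumption~\ref{as:linear}(a), $0\le\Lambda(\theta)\le\kappa^2|\theta|^2/2$. Define
\[
m(u)=\inf_{t>0}\{\Lambda(tu)+r\}/t .
\]
Then $0\le m(u)\le\kappa|u|\sqrt{2r}$. The function $m$ is positively homogeneous. It is convex, being the infimum over $\alpha>0$ of the jointly convex function $\alpha\{\Lambda(u/\alpha)+r\}$. Since $\C=\{x:u^\top x\le m(u)\text{ for all }u\}$, it follows that $m$ is the support function of $\C$. In particular, $\C$ is compact and convex and contains zero.

\begin{lemma}\label{lem:tail}
Let $|u|=1$, $\xi=u^\top X$ and $m=m(u)$.
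\begin{itemize}
\item[(a)] $\E(\xi-m-y\kappa)_+^2\le2\kappa^2e^{-r-y^2/2}$ for all $y\ge0$.
\item[(b)] There is a function $g$ with $0\le g\le e^r$, $\E g(X)=1$ and $\E\{g(X)\xi\}\ge m-4\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda(t)=\Lambda(tu)$. The ratio $\{\lambda(t)+r\}/t$ tends to infinity as $t\to0$, and to the essential supremum of $\xi$ as $t\to\infty$. Hence $m$ is at most this supremum.

(a) If $m$ equals the supremum, there is nothing to prove. Otherwise the infimum is attained at some $t_0>0$, where $\lambda'(t_0)=m$ and $\lambda(t_0)=t_0m-r$. Therefore $\lambda(t_0+t)\le(t_0+t)m-r+\kappa^2t^2/2$. Markov's inequality with $t=x/\kappa^2$ gives
\[
\Pr(\xi>m+x)\le e^{-r-x^2/(2\kappa^2)},\qquad x\ge0 .
\]
The expectation in (a) is thus at most $e^{-r-y^2/2}\int_0^\infty2xe^{-x^2/(2\kappa^2)}dx=2\kappa^2e^{-r-y^2/2}$.

(b) If $m\le4\kappa$, take $g=1$. Otherwise choose $t>0$ with $\lambda'(t)=m-2\kappa$. This is possible because $\lambda'$ increases continuously from zero to the essential supremum. The definition of $m$ gives
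\[
(t+2/\kappa)m\le r+\lambda(t+2/\kappa)\le r+\lambda(t)+(2/\kappa)(m-2\kappa)+2,
\]
so $tm-\lambda(t)\le r-2$. Under the law tilted by $e^{t\xi-\lambda(t)}$, the variable $\xi$ has mean $m-2\kappa$ and variance at most $\kappa^2$. The event $G=\{m-4\kappa\le\xi\le m\}$ therefore has tilted probability at least $3/4$. Hence $\Pr(G)\ge\frac34e^{\lambda(t)-tm}\ge e^{-r}$. Take $g=1_G/\Pr(G)$.
\end{proof}

\emph{Lower bound.} We use only that the prior of $\beta$ is continuously differentiable with Fisher information at most $(\sqrt d+3)^2I$. Let $\est$ have $\Gamma\le\gamma$ and finite worst-case risk $R_1$. Give $a$ an independent $\mathcal N(0,\omega^2)$ prior. Let $\rho^2$ be the Bayes risk given the design, so that $\E\rho^2\le R_1$.

Condition on $X^*=x^*$, and let $\Delta(x^*)$ be its distance to $(1+\gamma)\C-\gamma\C$. If this distance is positive, there is a unit vector $u$ with
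\[
\Delta(x^*)=u^\top x^*-(1+\gamma)m(u)-\gamma m(-u).
\]
Put $y=2\sqrt{\log(1/\eta)}$ and $t_\pm=m(\pm u)+y\kappa$. Apply Lemma~\ref{lem:info} in the direction $f_v(x)=u^\top x-t_+$, with $M=t_++t_-$ and
\[
e_i=(u^\top X_i-t_+)_+-(-u^\top X_i-t_-)_+ .
\]
Indeed $e_i-f_v(X_i)\in[0,M]$. We obtain
\[
\Delta(x^*)-(1+2\gamma)y\kappa\le\rho\big\{\sqrt d+3+t_+/\omega+|e|/\sigma\big\}.
\]
By Lemma~\ref{lem:tail}(a), $\E|e|^2\le4\kappa^2ne^{-r-y^2/2}=4\kappa^2d\eta^2$. Averaging over $X_1,\ldots,X_n$ and using the Cauchy--Schwarz inequality gives
\[
\Delta(x^*)\le(1+2\gamma)y\kappa+\{\E(\rho^2\mid X^*=x^*)\}^{1/2}\Big\{\sqrt d+3+\frac{\kappa(\sqrt{2r}+y)}{\omega}+\frac{2\kappa\eta\sqrt d}{\sigma}\Big\}.
\]
This also holds when $\Delta(x^*)=0$. Take $L^2$ norms over $X^*$, bound $\E\rho^2$ by $R_1$, let $\omega\to\infty$, and divide by $\sqrt d$. Since $d^{-1/2}\le\eta$, taking the infimum over $\est$ yields
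\[
D(\gamma)\le\kappa\eta y+(1+C\eta)\sqrt{R(\gamma)} .
\]
We have $D(\gamma)\le\kappa$ because $0\in\C$. So either $\sqrt{R(\gamma)}>D(\gamma)$, or $D(\gamma)-\sqrt{R(\gamma)}\le\kappa\eta y+C\kappa\eta$.

\emph{Upper bound.} Let $Z=\{\E[g(X)X]:0\le g\le e^r,\ \E g(X)=1\}$, a zonoid region in the sense of Koshevoy and Mosler (1997). This set is convex. By Lemma~\ref{lem:tail}(b), its support function is at least $m(u)-4\kappa|u|$. Hence each $x\in\C$ is within $5\kappa$ of a point $x_g=\E\{g(X)X\}$ of $Z$.

For a standard normal vector $N$, we have $\E e^{|X|^2/(4\kappa^2)}=\E e^{\Lambda(N/(\sqrt2\kappa))}\le\E e^{|N|^2/4}=2^{d/2}$. Jensen's inequality under the density $g$ then gives
\[
\E\{g(X)|X|^2\}\le4\kappa^2\log\E\{g(X)e^{|X|^2/(4\kappa^2)}\}\le4\kappa^2(r+d)\le Cd .
\]
Accept each unit $i$ independently with probability $e^{-r}g(X_i)$. The number $L$ of accepted units is binomial with parameters $n$ and $d/n$. Given which units are accepted, their covariates are i.i.d.\ with density $g$ relative to the law of $X$. Let $p$ be the uniform weights on these units, or put all weight on unit 1 if $L=0$. Then $\E|p|^2\le\E\{2/(L+1)\}\le2/d$, and
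\[
\E\Big|\sum_ip_iX_i-x_g\Big|^2\le Cd\cdot\frac2d+\E|X_1-x_g|^2\,(1-d/n)^{n-1}\le C+Cde^{-d/2}\le C .
\]
It follows that $\E|\sum_ip_iX_i-x|^2\le C$.

Given $X^*=x^*$, choose $x,x'\in\C$ such that $(1+\gamma)x-\gamma x'$ is nearest to $x^*$. Construct $p$ and $p'$ for these two points. The weights $(1+\gamma)p-\gamma p'$ are always feasible for \eqref{eq:budget}. By the triangle inequality,
\[
[\E\{Q(\gamma)\mid X^*=x^*\}]^{1/2}\le\Delta(x^*)/\sqrt d+C\eta .
\]
The estimator from \eqref{eq:budget} has risk $\E Q(\gamma)$. Hence $\sqrt{R(\gamma)}\le\{\E Q(\gamma)\}^{1/2}\le D(\gamma)+C\eta$. \qed

\subsection{Proof of Corollary~\ref{cor:explicit}}

Assumption~\ref{as:linear} holds with $\kappa=1$. We first show that Theorem~\ref{thm:dimension} applies to the minimax risk.

For the lower bound, use the prior $\pi(\beta)\propto(1-|\beta|^2)_+^\alpha$ with $\alpha=1+\sqrt d$. Under this prior, $U=|\beta|^2$ has the beta distribution with parameters $d/2$ and $\alpha+1$. The Fisher information is
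\[
\frac{4\alpha^2}{d}\,\E\frac{U}{(1-U)^2}\,I=\frac{\alpha(d+2\alpha)}{\alpha-1}\,I\preceq(\sqrt d+3)^2I,
\]
as required.

For the upper bound, \eqref{eq:budget} has a unique solution $w$. This solution is unchanged when one signed permutation of coordinates is applied to $X^*$ and every $X_i$. The second moment matrix of $\sum_iw_iX_i-X^*$ is therefore a multiple of the identity. Hence the risk at every $|\beta|\le1$ is at most $\E Q(\gamma)$.

In both cases $\C$ is symmetric, so $(1+\gamma)\C-\gamma\C=(1+2\gamma)\C$. In case (a), $\C$ is the ball of radius $q\sqrt d$, and $|X^*|/\sqrt d\to1$ in $L^2$. In case (b), $\C=\{x\in[-1,1]^d:\sum_j\phi(x_j)\le r\}$. By sign symmetry we may take $X^*=(1,\ldots,1)$. By convexity and permutation symmetry, the nearest point then has equal coordinates. In both cases, uniformly in $\gamma$,
\[
D(\gamma)=\{1-(1+2\gamma)q\}_++o(1).
\]

It remains to remove the restrictions on $\gamma$ and $n$. Suppose that $n\le e^{2d}$, and define $\gamma_0$ by $1+2\gamma_0=\max(1,1/q)$. Since $\phi(q)\le q^2$, we have $q\ge\min\{1,(r/d)^{1/2}\}$ in both cases. For $\gamma\le\gamma_0$, this gives $\eta\le\max(d^{-1/2},r^{-1/2})\to0$, and the claim follows from Theorem~\ref{thm:dimension}. For $\gamma>\gamma_0$, the formula is zero, and the risk is at most its value at $\gamma_0$. For $n>e^{2d}$, the formula is again zero, and we may discard all but $\lfloor e^{2d}\rfloor$ observations. \qed

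\subsection{Proof of Theorem~\ref{thm:smooth}}

Define $H=(n\gb^{2+d/2})^{-1/(2s+d)}\le1$ and $\varepsilon=\gb H^s$. Then $\varepsilon^2$ is the claimed rate, $\varepsilon\le n^{-2/(4+d)}$, and
\begin{equation}\label{eq:scale}
n\,\varepsilon^2\,(\gb^{1/2}H)^d=1 .
\end{equation}

\emph{Lower bound.} Choose a cubic lattice $\{x_j\}$ of mesh $2H$ such that, with probability at least $2^{-d}$, $X^*$ is within sup-distance $H/2$ of a lattice point. Such a lattice exists, by averaging over translations. Let $\psi$ be smooth with values in $[0,1]$, supported in $(-1,1)^d$, and equal to one on $[-1/2,1/2]^d$. Set
\[
f_\theta(x)=c_0H^s\sum_j(P_j\psi)\Big(\frac{x-x_j}{H}\Big),\qquad P_j(y)=\theta_{j0}+\theta_{j1}^\top y+\theta_{j2}|y|^2,
\]
where the sum is over the cells that meet $[-1,1]^d$. The summands have disjoint supports. So for small $c_0$, $f_\theta\in\mathcal H_d^s$ whenever all coefficients lie in $[-1,1]$. Give the coefficients independent densities $\cos^2(\pi t/2)$ on $[-1,1]$. The Fisher information is then a fixed multiple of the identity.

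Condition on $X^*=x_j+Hy^*$ with $y^*\in[-1/2,1/2]^d$. Take the direction $v$ with $P_j(y)=5d\gb-|y-y^*|^2$ and all other polynomials zero. Then
\[
|v|\le C,\qquad f_v(X^*)=5dc_0\varepsilon,\qquad f_v\ge-4dc_0H^s .
\]
The positive part of $f_v$ is at most $5dc_0\varepsilon$, and it vanishes outside a ball of radius $H(5d\gb)^{1/2}$.

If $\gamma\le1$, then $\gamma\le\gb$. Apply Lemma~\ref{lem:info} with $e_i=\{f_v(X_i)\}_+$ and $M=4dc_0H^s$. If $\gamma>1$, then $\gb=1$, and we apply it with $e_i=f_v(X_i)$ and $M=0$. In both cases $\E(|e|^2\mid X^*)\le C$ by \eqref{eq:scale}, and
\[
dc_0\varepsilon\le\rho\,(C+|e|/\sigma).
\]
The Cauchy--Schwarz inequality gives $\E(\rho^2\mid X^*)\ge c\varepsilon^2$ on an event of probability at least $2^{-d}$. The worst-case risk is at least $\E\rho^2\ge c\varepsilon^2$.

For quadratic polynomials and $\gamma=0$, use $f_\theta(x)=c_0(\theta_0+\theta_1^\top x+\theta_2|x|^2)$ with the same prior. Take the direction $c_0(\varepsilon-|x-X^*|^2)$, and let $e$ be its positive part at the $X_i$. Here $\varepsilon=n^{-2/(4+d)}$, so $\E(|e|^2\mid X^*)\le Cn\varepsilon^{2+d/2}=C$. The same argument applies.

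\emph{Upper bound.} Condition on $X^*=x^*$. Let $h=c_1\gb^{1/2}H$, with $c_1\le1/2$ chosen below. Consider the $2^d$ open cubes of side $h$ with vertex $x^*$, and the larger cube $\mathcal B=x^*+[-H/2,H/2]^d$. Let $U_i$ be the vector of monomials of degree at most $\ell$ in $(X_i-x^*)/H$. Let $n_{\mathcal B}$ be the number of points in $\mathcal B$, and put $G=n_{\mathcal B}^{-1}\sum_{X_i\in\mathcal B}U_iU_i^\top$.

Given $X_i\in\mathcal B$, the rescaled point has density between two positive constants. The smallest eigenvalue of $\E(U_iU_i^\top\mid X_i\in\mathcal B)$ is therefore at least some $2c_2>0$ that does not depend on $c_1$. Consider the event that each small cube contains at least $cnh^d$ points, $n_{\mathcal B}\ge cnH^d$, and $G\succeq c_2I$. By the Chernoff and Hoeffding inequalities and \eqref{eq:scale}, it fails with probability at most $Ce^{-c/\varepsilon^2}\le C\varepsilon^2$. When it fails, use the sample mean, whose conditional risk is bounded.

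On this event, the means of $X_i-x^*$ over the small cubes lie one in each orthant. Every linear functional is non-negative at one of these means, so zero is in their convex hull. A convex combination $p$ of the uniform weights on the small cubes therefore satisfies
\[
\sum_ip_i(X_i-x^*)=0,\qquad |p|^2\le C/(nh^d)\le C\varepsilon^2 .
\]
Let $U_0$ be the monomial vector at zero, and put $\Delta=U_0-\sum_ip_iU_i$. The entries of $\Delta$ of degrees zero and one vanish. The others are at most $(h/H)^2=c_1^2\gb$ in absolute value. Set $p_i'=U_i^\top G^{-1}\Delta/n_{\mathcal B}$ for $X_i\in\mathcal B$, and $p_i'=0$ otherwise. For small $c_1$ we have $|p_i'|\le\gb/n_{\mathcal B}$. Hence $\sum_i|p_i'|\le\gb$ and $|p'|^2\le C\varepsilon^2$.

The weights $w=p+p'$ satisfy $\sum_iw_iU_i=U_0$, $\nu(w)\le\gb$ and $|w|^2\le C\varepsilon^2$. By Taylor's theorem, their bias is at most $C(h^s+\gb H^s)\le C\varepsilon$. This proves the bound when $\gamma\ge n^{-2/(4+d)}$, since then $\gb\le\gamma$. For smaller $\gamma$ we have $H=1$, and we use $p$ alone. Its bias is at most $Ch^2\le C\gb=C\varepsilon$. \qed

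\subsection{Proof of Theorem~\ref{thm:selection}}

Let $k'=2k$ if $\gamma<1$, and $k'=k$ otherwise. Put $h=\{(\log d)/n\}^{1/(2s+k')}$. The claimed rate is $h^{2s}$. Since $\log d\le n^{1/5}\le n^{k/(2s+3k)}$, we have $h\to0$ and $h^k\log d\le1$. For $U\subseteq\{1,\ldots,d\}$, let $\mathcal B_U=\{x:|x_j|\le h\text{ for }j\in U\}$. This set has probability $h^{|U|}$.

\emph{Upper bounds.} Let $A_U$ be the average of $Y_i$ over $X_i\in\mathcal B_U$, and let $a_U=\E\{f(X)\mid X\in\mathcal B_U\}$. Let $\mathcal E$ be the event that every $\mathcal B_U$ with $|U|\le k'$ contains at least $nh^{k'}/2$ points. Since $nh^{k'}=h^{-2s}\log d$, for large $n$,
\[
\Pr(\mathcal E^c)\le(d+1)^{k'}e^{-nh^{k'}/8}\le Ch^{2s}.
\]
On $\mathcal E^c$, use the sample mean.

Given which units lie in $\mathcal B_U$, the difference $A_U-a_U$ is an average of independent centered sub-Gaussian variables. The maximal inequality for sub-Gaussian variables gives
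\[
\E\Big\{1_{\mathcal E}\max_{|U|\le k'}(A_U-a_U)^2\Big\}\le\frac{C\log d}{nh^{k'}}=Ch^{2s}.
\]
On $\mathcal E$, apply \eqref{eq:maxmin} over sets $S,S'$ of size $k$, with the pairwise estimators
\[
A_{S\cup S'}\quad\text{if }\gamma<1,\qquad\qquad A_S+A_{S'}-A_{S\cap S'}\quad\text{if }\gamma\ge1 .
\]
Their total negative weights are zero and at most one, respectively. If $f$ depends only on $x_S$, independence of the coordinates gives $a_{S\cup S'}=a_S$ and $a_{S'}=a_{S\cap S'}$. Also $|a_S-f(0)|\le Ch^s$. Both upper bounds now follow from \eqref{eq:sandwich}.

\emph{Lower bound for $\gamma<1$.} Let $\est$ have $\Gamma\le\gamma$ and worst-case risk $\rho^2<\infty$. Take disjoint sets $S_0,\ldots,S_L$ of size $k$, where $L=\lfloor d/k\rfloor-1\ge d/(3k)$. With $t=c_0h^s$ and $c_0\le1$, define
\[
g_j(x)=t\Big(1-\max_{l\in S_j}|x_l|/h\Big)_+,\qquad f_j=t-g_j .
\]
These functions belong to $\mathcal S$, and $g_j(0)=t$ and $f_j(0)=0$.

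For $j\ge1$, let $e_j=(g_0-f_j)_+=(g_0+g_j-t)_+$. Then $0\le e_j\le t$, and $e_j$ vanishes outside $\mathcal B_{S_0\cup S_j}$. Moreover, $f_j-(g_0-e_j)=(f_j-g_0)_+$ takes values in $[0,t]$. Proposition~\ref{prop:basic}(b), averaged over the design, gives
\begin{equation}\label{eq:order}
\rho\ge\E_{f_j}\est\ge\E_{g_0-e_j}\est-\gamma t .
\end{equation}

Let $\mathcal L_j$ be the likelihood ratio of the whole sample under $g_0-e_j$ relative to $g_0$. Then
\[
\E_{g_0}(\mathcal L_j\mathcal L_l)=\big[\E\exp\{e_j(X)e_l(X)/\sigma^2\}\big]^n .
\]
For $j=l$, this is at most $\exp(Cnt^2h^{2k})=d^{Cc_0^2}$. For $j\ne l$, it is at most $\exp(Cnt^2h^{3k})=\exp(Cc_0^2h^k\log d)$. Choose $c_0$ with $Cc_0^2\le1$. The average $\bar{\mathcal L}$ of $\mathcal L_1,\ldots,\mathcal L_L$ then satisfies $\E_{g_0}\bar{\mathcal L}^2\le3k+3$. Averaging \eqref{eq:order} over $j$ yields
\[
\rho\ge t+\E_{g_0}\{\bar{\mathcal L}(\est-t)\}-\gamma t\ge(1-\gamma)t-\rho\sqrt{3k+3}.
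\]
Hence $\rho\ge c(1-\gamma)h^s$.

\emph{Lower bound for $\gamma\ge1$.} Let $\est$ be any estimator with worst-case risk $\rho^2$, and define $t$ and $g_j$ as above with the present value of $h$. Let $\mathcal L_j$ now be the likelihood ratio of $g_j$ relative to the zero function. Then $\E_0(\mathcal L_j\mathcal L_l)$ is at most $\exp(Cnt^2h^k)=d^{Cc_0^2}$ for $j=l$, and at most $\exp(Cc_0^2h^k\log d)$ otherwise. As before, $\E_0\bar{\mathcal L}^2\le3k+3$. Therefore $t-\rho\le\E_0(\bar{\mathcal L}\est)\le\rho\sqrt{3k+3}$. \qed

\subsection{Proof of Theorem~\ref{thm:overlap}}

Each $(w^{jk})^\top Y$ is a convex combination of the outcomes with weights that do not depend on them. Monotonicity and sample boundedness follow.

Fix $j$ attaining $e_f$. Let $\mathcal G_k$ be the convex hull of $\{\pm f_j,\pm f_k\}$, and let $\mathcal G=\bigcup_k\mathcal G_k$.

\emph{Step 1: imbalance of the true weights.} For $h\in\mathcal G$, let $h_c=h-\E_{\mathbb T}h$ and $s_h^2=\E_{\mathbb T}h_c^2\le1$. Under $\mathbb P$, the variables $\tilde wh_c$ and $\tilde wh_c^2$ are bounded by a constant, have means $0$ and $s_h^2$, and have variances at most $Cs_h^2$. The set $\mathcal G$ has a $1/n$-net in the sup norm with at most $CJn^2$ elements, and $1/n\le\zeta^2$ for $n\ge3$. By Bernstein's inequality and a union bound, with probability tending to one, all $h\in\mathcal G$ satisfy
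\[
\Big|\frac1n\sum_i(\tilde wh_c)(X_i)\Big|+\Big|\frac1n\sum_i(\tilde wh_c^2)(X_i)-s_h^2\Big|+|\bar h_c^*|\le C(\zeta s_h+\zeta^2),
\]
and also $n^{-1}\sum_i\tilde w(X_i)\in[1/2,2]$. We work on this event, which depends only on the design. On it, $\max_iu_i\le C/n$ and $|I_u(h)|\le C(\zeta s_h+\zeta^2)$.

\emph{Step 2: balancing one function.} Let $m_h$ and $V_h$ be the mean and variance of $h(X_i)$ under the weights $u$. Suppose that $s_h\ge C_1\zeta$, with $C_1$ large. Step 1 then gives $V_h\ge s_h^2/4$, and $t=I_u(h)/V_h$ satisfies $|t|\le1/2$. The weights
\[
w_i=u_i[1-t\{h(X_i)-m_h\}]
\]
are non-negative and sum to one. They satisfy $I_w(h)=0$ and $|w-u|^2\le(C/n)t^2V_h\le C\zeta^2/n$. If instead $s_h<C_1\zeta$, then $|I_u(h)|\le C\zeta^2$. In either case, minimizing over the simplex,
\[
\min_w\{I_w(h)+\sqrt n\,\zeta|w-u|\}\le C\zeta^2 .
\]

\emph{Step 3: balancing a pair.} The last objective is convex in $w$ and affine in $h$. The minimax theorem on the simplex and $\mathcal G_k$ gives, for every $k$,
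\[
\min_w\big\{\max(|I_w(f_j)|,|I_w(f_k)|)+\sqrt n\,\zeta|w-u|\big\}\le C\zeta^2 .
\]
The optimal value in \eqref{eq:pair} is therefore at most $C\zeta^2+\zeta e_w$. Consequently, for every $k$,
\begin{equation}\label{eq:pairbound}
|I_{w^{jk}}(f_j)|\le C\zeta(e_w+\zeta),\qquad \sqrt n\,|w^{jk}-u|\le C(e_w+\zeta).
\end{equation}

\emph{Step 4: the remainder.} With $g=f_0-f_j$,
\[
(w^{jk})^\top Y-\est^{\rm or}=I_{w^{jk}}(f_j)+I_u(g)+\sum_i(w_i^{jk}-u_i)g(X_i)+\sigma\sum_i(w_i^{jk}-u_i)\epsilon_i .
\]
We bound the four terms uniformly in $k$.
\begin{itemize}
\item The first is bounded in \eqref{eq:pairbound}.
\item The second is $O_P(e_f/\sqrt n)=O_P(e_f\zeta)$ by Chebyshev's inequality, since $\E_{\mathbb T}g^2\le C_0e_f^2$.
\item The third is $O_P\{(e_w+\zeta)e_f\}$ by \eqref{eq:pairbound} and the Cauchy--Schwarz inequality, since $\sum_ig(X_i)^2=O_P(ne_f^2)$.
\item Given the design, the fourth is normal with standard deviation at most $C(e_w+\zeta)/\sqrt n$. Its largest absolute value over $k\le J$ is $O_P\{(e_w+\zeta)\zeta\}$.
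\end{itemize}
The result follows from \eqref{eq:sandwich} with $t=\est^{\rm or}$. \qed

\end{document}
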